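\documentclass[11pt,a4paper]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[width=5.8in,height=8.5in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\EZ}{\mathsf{EZ}}
\newcommand{\EZp}{\mathsf{EZ}^{\mathrm{pert}}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\title[A transgression formula for the equivariant Chern character]{A transgression formula for the equivariant Chern character in cyclic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
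Kosmeijer and Posthuma attached to an equivariant vector bundle two classes in the cyclic cohomology of the crossed product by a unimodular Lie group, and proved that they agree for proper actions. We give a short proof of their theorem by writing the difference of the two cocycles as an explicit coboundary. The formula comes from Stokes' theorem on a simplex of connections. It needs no invariant connection, so it holds for non-proper actions as well.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

When a Lie group $G$ acts on a manifold $M$, the quotient can be studied through the homotopy quotient $EG\times_GM$ or through the crossed product $\calA=G\ltimes C_c^\infty(M)$. An equivariant vector bundle $E$ has a Chern character in both settings, and it is natural to ask whether the two correspond. The following is known.
\begin{itemize}
\item[(I)] For discrete $G$, Connes \cite{Co} maps equivariant cohomology to the periodic cyclic cohomology of $\calA$. Gorokhovsky \cite[Thm.~3.1]{Go} shows that this map takes the equivariant Chern character to the character of a curved cycle built from $E$. He reduces to free and proper actions by means of cup products.
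\item[(II)] For unimodular $G$, Kosmeijer and Posthuma \cite{KP} construct a character $\Ch_\Omega$ of the same kind, and a map $c$ on Getzler's model \cite{Ge} of equivariant cohomology. Their main result \cite[Thm.~2.16]{KP} is that the two characters agree for proper actions. They leave the non-proper case open.
\end{itemize}
Both results concern the commutativity of the triangle
\[
\xymatrix{{\rm Vect}_G(M)\ar[d]_{\Ch_G}\ar[rr]^{\Ch_\Omega}&&HP^\bullet(\calA).\\ H_G^\bullet(M)\ar[urr]_{c}&&}
\]

The proof in \cite{KP} shows separately that each class is independent of the connection. It then chooses an invariant connection, computes both cocycles, and checks that the higher terms of the cyclic Eilenberg--Zilber map do not contribute. We replace these steps by one application of Stokes' theorem. One character evaluates a JLO form on translates of a connection. The other integrates the Chern form over the simplex spanned by such translates. Both are boundary terms of the integral of the JLO form over the cone on that simplex. The resulting formula (Theorem~\ref{main}) holds for every orientation preserving action and for any two connections. It gives equality already in $HC^{\dim M}(\calA)$.

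From \cite{KP} we take only the definitions. In particular, we prove that the two characters are cocycles, without using the curved algebra identities or the lemmas on equivariant forms established there. The only substantial result we quote is the cyclic Eilenberg--Zilber theorem \cite{Ba,KR}, which is already part of the definition of $c$.

The ingredients are not new. Simplices of connections are used as in Bott \cite{Bo}. Lemma~\ref{jlo} is the JLO identity \cite{JLO,GS} in the form given by Quillen \cite{Qu} and Gorokhovsky \cite[Thm.~2.1]{Go}, who also transgresses it along a segment of connections. Angel \cite{An} integrates JLO forms over products of $M$ with simplices, for gerbes and discrete groups. Homogeneous coordinates on crossed products are standard, see for example \cite{Po}. What we add is the cone construction, together with the use of naturality to avoid computing the Eilenberg--Zilber map.

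Section~\ref{sec:two} recalls the two characters and writes them in the same coordinates. The proof occupies Section~\ref{sec:comp}, and Section~\ref{sec:known} relates it to (I) and (II).

\section{The two Chern characters}\label{sec:two}

\subsection{Preliminaries}
Throughout, $G$ is a unimodular Lie group acting from the right on an oriented $n$-manifold $M$, preserving the orientation, and $E\to M$ is an equivariant vector bundle. Pull-back gives left actions of $G$ on $A:=C_c^\infty(M)$, on forms and on connections, which we write as $gf$, $g\nabla$ and so on. The algebra $\calA=C_c^\infty(G\times M)$ has the product
\[
(a*a')(g)=\int_Ga(\gamma)\,\gamma\big(a'(\gamma^{-1}g)\big)\,d\gamma .
\]

A cyclic module $P$ has faces $d_i$, degeneracies $s_i$ and a cyclic operator $t$. Its quotient $\overline P$ by the degenerate elements carries, in degree $k$, the differentials
\[
b=\sum_{i=0}^k(-1)^id_i,\qquad B=\sum_{i=0}^k(-1)^{ik}\,t\,s_k\,t^i .
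\]
Cochains are functionals on $\overline P$, and their differential is composition with $b+B$. For an algebra $R$ with unitalization $R^+$, let $R^\natural$ be the cyclic module spanned in degree $k$ by the tensors in $(R^+)^{\otimes(k+1)}$ with at least one factor in $R$. The group $HC^n(\calA)$ is computed by continuous cochains on $\calA^\natural$ with components in degrees $n,n-2,\dots$.

For cyclic modules $P$ and $Q$, put $(P\times Q)_k=P_k\otimes Q_k$, with the diagonal structure. On $\overline P\otimes\overline Q$ we use the differential
\[
\partial(v\otimes w)=(b+B)v\otimes w+(-1)^{\deg v}\,v\otimes(b+B)w .
\]
Let $\EZ\colon\overline{P\times Q}\to\overline P\otimes\overline Q$ be the Alexander--Whitney map and $\mathsf{sh}$ the shuffle map. Let $h$ be an Eilenberg--Zilber homotopy, that is, a universal linear combination of words in the faces and degeneracies of $P$ and $Q$ with $\mathsf{sh}\circ\EZ=\id+bh+hb$.

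\begin{theorem}[{\cite[\S IV]{Ba}, \cite[\S3]{KR}}]\label{ez}
The formal sum $\EZp=\sum_{m\ge0}\EZ\,(Bh)^m$, whose $m$-th term has degree $2m$, satisfies $\partial\circ\EZp=\EZp\circ(b+B)$.
\end{theorem}

We need two properties that can be read off from this formula.
\begin{itemize}
\item[(a)] Each component of $\EZp$ is a universal linear combination of words in the structure operators of $P$ and $Q$. In particular, $\EZp$ is natural in $P$ and $Q$.
\item[(b)] If $Q$ is the constant cyclic module $\C$, then $\EZp$ is the identity of $\overline P$. Indeed, $\EZ$ is the identity. Moreover $h=0$ on $\overline P$, because a simplicial operator $P_k\to P_{k+1}$ has degenerate image.
\end{itemize}

\subsection{Homogeneous coordinates}
The map $c$ is defined through the cylindrical space of the action \cite{GJ}, \cite[\S2.1]{KP}. The part of it that we need is the space $L_{p,q}$ spanned by the compactly supported measures on $G^{q+1}$, with values in the completion of $A^\natural_p$, that are smooth in a non-empty set of variables and Dirac masses at $e$ in the others.

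Its structure operators are push-forwards along the following operations on symbols $(f_0,\dots,f_p\,|\,g_0,\dots,g_q)$. The horizontal operators $d_i^h$ ($i<p$) and $s_i^h$ are those of $A^\natural$. The vertical face $d_i^v$ ($i<q$) multiplies $g_i$ and $g_{i+1}$, and $s_i^v$ inserts $e$ after $g_i$. The cyclic operators send the symbol to
\begin{align*}
t^h&:\quad\big((g_0\cdots g_q)^{-1}f_p,f_0,\dots,f_{p-1}\,|\,g_0,\dots,g_q\big),\\
t^v&:\quad(g_qf_0,\dots,g_qf_p\,|\,g_q,g_0,\dots,g_{q-1}),
\end{align*}
and in both directions the last face is $d_0t$. Read the unit of $\calA^+$ as $\delta_e\otimes1$. Substitution in these formulas shows that
\[
\Psi_1(a_0,\dots,a_k)(g_0,\dots,g_k)=f_0\otimes\dots\otimes f_k,\qquad f_i=(g_i\cdots g_k)^{-1}a_i(g_i),
\]
is a map of cyclic modules from $\calA^\natural$ to the diagonal of $L$.

Let $K$ be the cyclic module in which $K_q$ has as a basis the tuples $x=(x_0,\dots,x_q)\in G^{q+1}$. Here $d_i$ deletes $x_i$, $s_i$ repeats it, and $t$ moves $x_q$ to the front. The group acts on $K$ by left multiplication.

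We call a functional $\phi$ on $A_p^\natural\otimes K_q$ \emph{admissible} if it is invariant under the diagonal action of $G$, and $\phi(f\otimes x)$ is the integral over $M$ of a multidifferential operator in $f_0,\dots,f_p$ whose coefficients are smooth on $G^{q+1}\times M$. Admissibility is preserved under composition with the structure operators of either factor. For admissible $\phi$ and $\xi\in L_{p,q}$, put
\[
\langle\phi,\xi\rangle=\int_{g_0\cdots g_q=e}\phi\big(\xi(g_0,\dots,g_q)\otimes(x_0,\dots,x_q)\big),\qquad x_i=g_0\cdots g_i .
\]
To compute the integral, set the Dirac variables equal to $e$, solve for one of the others, and use Haar measure in the rest. The choice of variable does not matter, because inversion and translations on both sides preserve Haar measure.

\begin{lemma}\label{coord}
For each horizontal or vertical structure operator $w$ we have $\langle\phi,w\xi\rangle=\langle\phi\circ w,\xi\rangle$.
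\end{lemma}

\begin{proof}
On the domain of integration the twist in $t^h$ is trivial, which settles the horizontal operators. Multiplying $g_i$ and $g_{i+1}$ deletes $x_i$, so the claim for $d_i^v$ with $i<q$ is Fubini's theorem. Inserting $e$ after $g_i$ repeats $x_i$. Finally, since $x_q=e$, the operator $t^v$ turns $f\otimes x$ into $g_q(f\otimes tx)$. Here $\phi$ is $G$-invariant and the measure is invariant under cyclic permutations.
\end{proof}

Put $Z:=A^\natural\times K$. An admissible cochain $\phi$ on $Z$ gives a continuous cochain $\phi^\sharp:=\langle\phi,\Psi_1(-)\rangle$ on $\calA^\natural$. By the lemma,
\begin{equation}\label{sharp}
\big(\phi\circ(b+B)\big)^\sharp=\phi^\sharp\circ(b+B).
\end{equation}

\subsection{The character of the cycle}
Let $\nabla_0,\dots,\nabla_k$ be connections on a vector bundle $V$ over a manifold $N$, possibly with corners, and let $F_i$ be their curvatures. For functions $f_0,\dots,f_k$ on $N$ put
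\[
Df_i=df_i+f_i(\nabla_{i-1}-\nabla_i),
\]
with indices modulo $k+1$. The \emph{JLO form} is
\[
J(f;\nabla_0,\dots,\nabla_k)=\int_{\Delta^k}\tr\big(f_0\,e^{-\lambda_0F_0}\,Df_1\,e^{-\lambda_1F_1}\cdots Df_k\,e^{-\lambda_kF_k}\big)\,d\lambda_1\cdots d\lambda_k\ \in\Omega(N),
\]
where the $\lambda_i$ are barycentric coordinates. All its components have degree congruent to $k$ modulo $2$. A connection $\nabla$ on $E$ thus defines an admissible functional on $Z$:
\[
\chi(f\otimes x)=\int_MJ(f;x_0\nabla,\dots,x_k\nabla).
\]

The cochain $\Ch_{\Omega_{E,\nabla}}$ of \cite[\S1.3]{KP} is the JLO character of a curved cycle whose trace sets the Lie algebra variable $X$ to zero. This substitution is multiplicative and leaves the formula
\[
\Ch^k_{\Omega_{E,\nabla}}(a_0,\dots,a_k)=\int_{\Delta^k}\int_M\tr\big(a_0*e^{-\lambda_0\Theta}*D_\nabla a_1*\cdots*D_\nabla a_k*e^{-\lambda_k\Theta}\big)(e)\,d\lambda ,
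\]
with $\Theta=F(\nabla)\delta_e$ and $(D_\nabla a)(g)=da(g)+a(g)(\nabla-g\nabla)$. Writing out the convolutions gives an integral over $g_0\cdots g_k=e$. In it, $a_i(g_i)$ and $(D_\nabla a_i)(g_i)$ are translated by $g_0\cdots g_{i-1}=(g_i\cdots g_k)^{-1}$, and so become $f_i$ and $Df_i$ for the connections $\nabla_i=x_i\nabla$. The curvature that follows them is translated by $x_i$, and becomes $F_i$. Hence
\begin{equation}\label{first}
\Ch_{\Omega_{E,\nabla}}=\chi^\sharp .
\end{equation}

\subsection{The image of Getzler's character}
Let $\nabla'$ be a second connection on $E$, possibly equal to $\nabla$. By definition \cite[\S\S2.1--2.3]{KP}, the cochain $c(\Ch_G(E,\nabla'))$ applies $\EZp\Psi_1$, then an equivariant Hochschild--Kostant--Rosenberg map, and pairs the result with Getzler's cocycle at $X=0$. At $X=0$ that map restricts to $g_0\cdots g_q=e$ and sends $f$ to $\frac1{p!}f_0\,df_1\cdots df_p$. Getzler's cocycle becomes Bott's Chern--Simons form of the connections $(g_{j+1}\cdots g_q)^{-1}\nabla'$, $0\le j\le q$ \cite[\S2.5]{KP}.

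Explicitly, let $\Delta^q$ have barycentric coordinates $u_0,\dots,u_q$ and the orientation $du_1\cdots du_q$. For $y\in G^{q+1}$, let $F_y$ be the curvature of the connection $\sum_ju_j\,y_j\nabla'$ on the pull-back of $E$ to $\Delta^q\times M$. Define an admissible functional on $A^\natural_p\otimes K_q$ by
\[
C(f\otimes y)=\frac{\kappa_q}{p!}\int_{\Delta^q\times M}\tr\big(e^{-F_y}\big)\,f_0\,df_1\cdots df_p,\qquad\kappa_q=(-1)^{nq+q(q+1)/2}.
\]
Then the definition reads $c(\Ch_G(E,\nabla'))=\langle C,\EZp\Psi_1(-)\rangle$. Only finitely many terms contribute, by Lemma~\ref{basic} below. Property (a) and Lemma~\ref{coord} give
\begin{equation}\label{second}
c(\Ch_G(E,\nabla'))=(C\circ\EZp)^\sharp .
\end{equation}

\begin{remark}[Conventions]
In \cite[\S2.5]{KP} the above connections are written $\gamma^*\nabla'$ with $\gamma=g_{j+1}\cdots g_q$. We read this as pull-back under the associated left action, as the group differential in Getzler's complex requires.

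Three signs enter $\kappa_q$. The pairing in \cite[\S2.3]{KP} carries $(-1)^{p(n+q)+p(p+1)/2}$. The simplex coordinates used there contribute $(-1)^q$ relative to our orientation. Replacing $e^F$ by $e^{-F}$ contributes $(-1)^{(n-p+q)/2}$. For $p\equiv n+q$ modulo $2$, the only case that occurs, the product is $(-1)^{n(n-1)/2}\kappa_q$. We omit the constant $(-1)^{n(n-1)/2}$, as does the computation in the proof of \cite[Thm.~2.16]{KP}. If it is kept, the characters differ by this sign even for trivial $G$.
\end{remark}

\section{Compatibility of the two characters}\label{sec:comp}

\subsection{The JLO identity}
The tuples $(f;\nabla_0,\dots,\nabla_k)$ span a cyclic module in the same way as $Z$, with connections in place of group elements. We include the standard proof of the next lemma.

\begin{lemma}\label{jlo}
The form $J$ vanishes on degenerate tuples, and $dJ=J\circ(b+B)$.
\end{lemma}

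\begin{proof}
In a degenerate tuple we have $f_i=1$ and $\nabla_{i-1}=\nabla_i$ for some $i\ge1$, so $Df_i=0$.

Regard $f_i$ as a bundle map $(V,\nabla_i)\to(V,\nabla_{i-1})$. Then $D$ is the induced covariant derivative. It obeys the Leibniz rule for compositions, and
\[
d\tr=\tr D,\qquad DF_i=0,\qquad D^2f_i=F_{i-1}f_i-f_iF_i .
\]
Write $[\omega_0,\dots,\omega_k]=\int_{\Delta^k}\tr(\omega_0e^{-\lambda_0F}\cdots\omega_ke^{-\lambda_kF})\,d\lambda$, where each $F$ is the curvature on the source of the preceding entry. Then
\[
dJ=[Df_0,\dots,Df_k]+\sum_{i=1}^k(-1)^{i-1}[f_0,Df_1,\dots,D^2f_i,\dots,Df_k].
\]

Inserting an entry $1$ after $Df_i$ in the first bracket amounts to multiplying its integrand by $\lambda_i$. Since $\sum\lambda_i=1$, this bracket is the sum of the $k+1$ insertions. Moving the inserted $1$ to the front produces the sign $(-1)^{(i+1)(k-i)}=(-1)^{k(k-i)}$ and the term $J\circ ts_kt^{k-i}$. So the first bracket is $J\circ B$.

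For the other brackets we use
\[
\int_0^{\lambda}e^{-\mu F_{i-1}}(D^2f_i)\,e^{-(\lambda-\mu)F_i}\,d\mu=f_i\,e^{-\lambda F_i}-e^{-\lambda F_{i-1}}f_i .
\]
Thus the $i$-th bracket is a difference of two shorter ones. In the first, $f_i$ multiplies its left neighbour, and in the second it multiplies its right neighbour, taken cyclically. The two extreme terms of the resulting sum are $J\circ d_0$ and $(-1)^kJ\circ d_k$. By the rule $f_iDf_{i+1}+(Df_i)f_{i+1}=D(f_if_{i+1})$, the others combine in pairs to $(-1)^iJ\circ d_i$ for $0<i<k$. The total is $J\circ b$.
\end{proof}

\subsection{The cone of connections}
Let $z=f\otimes x\in Z_p$ and $y\in G^{q+1}$. Give $\Delta^{q+1}$ the barycentric coordinates $(r,u_0,\dots,u_q)$ and the orientation defined by this order of the vertices. On the pull-back of $E$ to $\Delta^{q+1}\times M$ consider the connections
\[
\nabla_i=r\,x_i\nabla+\sum_{j=0}^qu_j\,y_j\nabla',\qquad i=0,\dots,p,
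\]
and put
\[
T_q(z\otimes y)=\int_{\Delta^{q+1}\times M}J(f;\nabla_0,\dots,\nabla_p).
\]
The integrand has compact support, since some $f_i$ lies in $A$. The definition also makes sense for $q=-1$ and empty $y$, where it gives $T_{-1}=\chi$.

\begin{lemma}\label{basic}
The functional $T_q$ is $G$-invariant. It vanishes
\begin{itemize}
\item[i)] if $z$ is degenerate;
\item[ii)] if $y$ has a repeated entry, hence on degenerate $y$ and on the image of $B$ in $K$;
\item[iii)] unless $p+q\le n-1$ and $p+q\equiv n-1$ modulo $2$.
\end{itemize}
Likewise, $C$ vanishes if $f$ or $y$ is degenerate, or if $p+q>n$.
\end{lemma}

\begin{proof}
Translating $z$ and $y$ by $g$ pulls the integrand back by an orientation preserving diffeomorphism. Part i) follows from Lemma~\ref{jlo}. Exchanging two entries of $y$ amounts to a reflection of the simplex, so $T_q$ is alternating in $y$. This gives ii), since the image of $ts_q$ consists of tuples with equal first and last entries.

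For iii), the parity condition is that of $J$. Each $Df_i$ has bidegree $(0,1)$ on $\Delta^{q+1}\times M$, and each curvature has components of bidegrees $(1,1)$ and $(0,2)$ only. A term of degree $q+1$ along the simplex therefore has degree at least $p+q+1$ along $M$. The same arguments apply to $C$.
\end{proof}

Hence $\tau:=\sum_{q\ge0}\kappa_qT_q$ is a cochain on $\overline Z\otimes\overline K$ with finitely many components. Let $\pi\colon Z\to A^\natural$ and $\varepsilon\colon K\to\C$ be the cyclic maps $f\otimes x\mapsto f$ and $y\mapsto1$.

\begin{proposition}\label{stokes}
We have $\chi\circ(b+B)=0$ and
\[
\tau\circ\partial=C\circ(\pi\otimes\id)-\chi\circ(\id\otimes\varepsilon).
\]
\end{proposition}

\begin{proof}
The first identity follows from Lemma~\ref{jlo} and Stokes' theorem on $M$.

For the second, fix $y$. Since $\nabla_i$ depends on $x$ only through $x_i$, Lemma~\ref{jlo} shows that $T_q((b+B)z\otimes y)$ is the integral of $dJ$ over $\Delta^{q+1}\times M$. On the face $r=0$ all the $\nabla_i$ coincide, so that $Df_i=df_i$ and
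\[
J=\tfrac1{p!}\tr\big(e^{-F_y}\big)\,f_0\,df_1\cdots df_p .
\]
On the face $u_j=0$ we obtain the integrand of $T_{q-1}$, with $y_j$ deleted. Stokes' theorem gives
\begin{equation}\label{faces}
T_q\big((b+B)z\otimes y\big)=\kappa_q\,C(\pi z\otimes y)-
\begin{cases}T_{q-1}(z\otimes by),&q\ge1,\\ \chi(z),&q=0.\end{cases}
\end{equation}

By Lemma~\ref{basic} ii), the term $z\otimes By$ does not contribute to $\tau\circ\partial$. For $q=0$, formula \eqref{faces} is then the claim. For $q\ge1$ we have $\varepsilon(y)=0$ in the normalized complex, and
\[
\tau\big(\partial(z\otimes y)\big)=\kappa_q\,T_q\big((b+B)z\otimes y\big)+(-1)^p\kappa_{q-1}\,T_{q-1}(z\otimes by).
\]
The last term vanishes unless $p\equiv n+q$ modulo $2$, in which case $(-1)^p\kappa_{q-1}=\kappa_q$. So the right-hand side equals $C(\pi z\otimes y)$, by \eqref{faces}.
\end{proof}

\subsection{The transgression formula}
Let $\sigma\colon Z\to Z\times K$ be the cyclic map $f\otimes x\mapsto(f\otimes x)\otimes x$, and put
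\[
\eta:=\tau\circ\EZp\circ\sigma .
\]
By property (a) and Lemma~\ref{basic}, this is an admissible cochain on $Z$ with components in degrees $n-1,n-3,\dots$.

\begin{theorem}\label{main}
Let a unimodular Lie group $G$ act on an oriented $n$-manifold $M$, preserving the orientation. For any connections $\nabla$ and $\nabla'$ on an equivariant vector bundle $E$, the cochains $\Ch_{\Omega_{E,\nabla}}$ and $c(\Ch_G(E,\nabla'))$ are cocycles, and
\[
c(\Ch_G(E,\nabla'))-\Ch_{\Omega_{E,\nabla}}=\eta^\sharp\circ(b+B).
\]
They therefore define the same class in $HC^n(\calA)$ and in $HP^n(\calA)$, and this class does not depend on the connections.
\end{theorem}

\begin{proof}
Both $(\pi\times\id)\circ\sigma$ and $(\id\times\varepsilon)\circ\sigma$ are the identity of $Z$. Using Theorem~\ref{ez}, Proposition~\ref{stokes} and properties (a) and (b), in this order, we find
\begin{align*}
\eta\circ(b+B)&=\tau\circ\partial\circ\EZp\circ\sigma\\
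&=C\circ(\pi\otimes\id)\circ\EZp\circ\sigma-\chi\circ(\id\otimes\varepsilon)\circ\EZp\circ\sigma\\
&=C\circ\EZp\circ(\pi\times\id)\circ\sigma-\chi\circ\EZp\circ(\id\times\varepsilon)\circ\sigma\\
&=C\circ\EZp-\chi .
\end{align*}
Applying $\sharp$ gives the formula, by \eqref{sharp}, \eqref{first} and \eqref{second}. By Proposition~\ref{stokes} and \eqref{sharp}, $\chi^\sharp$ is a cocycle, and the formula shows that the other character is one too. As $\nabla$ and $\nabla'$ can be varied separately, the class depends on neither.
\end{proof}

\section{Relation to the known cases}\label{sec:known}

\subsection{Proper actions}
For a proper action and $\nabla'=\nabla$, Theorem~\ref{main} gives \cite[Thm.~2.16]{KP}. If $\nabla$ is moreover invariant, the connections on the cone are pulled back from $M$. Then $T_q=0$ for all $q\ge0$, so $\eta=0$ and the two cocycles are equal. This is the identity obtained by direct computation in \cite{KP}.

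\subsection{Discrete groups}
For discrete $G$, the map $c$ is identified with Connes' map in \cite[\S3.4]{KP}. Under that identification, Theorem~\ref{main} gives \cite[Thm.~3.1]{Go}, without cup products or auxiliary proper $G$-manifolds.

\end{document}
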